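\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\K}{{\sf K}}
\newcommand{\Lk}{{\sf L}}
\newcommand{\dam}{\Diamond}
\newcommand{\up}{{\uparrow}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eq}{{\sf Eq}}
\newcommand{\Nx}{{\sf Nx}}
\newcommand{\Fn}{{\sf Fn}}
\newcommand{\Inc}{{\sf Inc}}
\newcommand{\Sub}{{\sf Sub}}
\newcommand{\Top}{{\sf top}}
\newcommand{\cls}{\operatorname{cl}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{definition}{\par\medskip\refstepcounter{theorem}%
  \noindent{\bf Definition \thetheorem}\quad}{\par\medskip}
\newenvironment{example}{\par\medskip\refstepcounter{theorem}%
  \noindent{\bf Example \thetheorem}\quad}{\par\medskip}
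\newenvironment{proof}{\noindent{\it Proof.}}%
  {\nobreak\hfill\vrule height5pt width3pt depth0pt\par\medbreak}

\title{The Cost of Effort in Topological Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgatos proved that the Moss--Parikh logic of knowledge and effort,
interpreted in topological spaces, has finite stable splittings and finite
models, and is decidable. We prove sharp forms of all three results at every
nesting depth $d$ of the effort operator. Satisfiability is EXPSPACE-complete
for $d=1$ and $d$-NEXPTIME-complete for $d\ge2$. For unbounded depth it is
Tower-complete, even with one atomic formula and on the real line.
\end{abstract}

\section{Introduction}

A measurement tells an observer that the actual state lies in some open set.
What she knows is what holds throughout that set, and by spending effort she
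may replace the set with a smaller one. She may also ask what effort could
reveal about the outcome of further effort, and so on. Such questions are easy
to pose. We wish to know how large a space they can describe, and how hard they
are to answer.

The logic of (Moss and Parikh~\cite{MP}) expresses them with an operator $\K$
for {\em knowledge} and an operator $\Box$ for {\em effort}. Its topological
models were analysed in (Georgatos~\cite{G}). The Partition Theorem of that
paper divides the opens into finitely many classes on which a given formula is
stable, and finite satisfiability and decidability follow from it. Normal forms
and other proofs of decidability appear in (Georgatos~\cite{GT}) and (Dabrowski
et al.~\cite{DMP}). It was shown in (Baltag et al.~\cite{BOV}) that the logic is
exactly as expressive as {\bf S4} with the universal modality. The latter is
PSPACE-complete and has models of exponential size (see Gabelaia et
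al.~\cite{GKK}).

These constructions may grow exponentially at each occurrence of $\Box$, and
they do not tell us whether the growth is necessary. The complexity of logics
of this kind was asked for in (Parikh et al.~\cite{PMS}). For {\em arbitrary}
families of subsets the answer is EXPSPACE-complete (Hertling and
Krommes~\cite{HK}). For topologies we know of no earlier elementary upper bound,
and of no lower bound beyond the PSPACE-hardness inherited from {\bf S4}.

We close this gap. Put $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. For
formulae of size $n$ in which $\Box$ is nested at most $d$ times, with no
restriction on $\K$, the worst cases are as follows.
\begin{center}
\begin{tabular}{llll}
depth & smallest splitting & smallest model & satisfiability\\ \hline
$d=1$ & $\exp_3(\Theta(n))$ & $\exp_2(\Theta(n))$ & EXPSPACE-complete\\
$d\ge2$ & $\exp_{d+2}(\Theta(n))$ & $\exp_d(\Theta(n))$ & $d$-NEXPTIME-complete
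\end{tabular}
\end{center}
In particular the theory of topological spaces has no elementary decision
procedure. Note that the second level of effort adds no exponential to the size
of models, while every later level adds exactly one.

The closest result we know for another logic is the classification of modal
team logic by modal depth in (L\"uck~\cite{Lu}), where quantification over
subsets also produces towers. That language has an operator which passes to
successor worlds, and its depth does not count subset quantifiers. Here the
shrinking of an open set has to do both jobs, and every use of it is counted.
Other borrowed ideas are credited where they occur.

Section 2 fixes the language and its semantics. In section 3 we give a normal
form of controlled size and find the optimal Partition Theorem. In section 4 we
construct formulae which count and formulae which describe games. Section 5
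contains the optimal bound for finite models, and the last section determines
the complexity.

\section{The logic}

Formulae are built from countably many {\em atoms} and the constants
$\top,\bot$ by means of $\neg$, $\land$, $\K$ and $\Box$. We write $\Lk$ for
$\neg\K\neg$ and $\dam$ for $\neg\Box\neg$. We also put $\phi^1=\phi$ and
$\phi^0=\neg\phi$; the letters $\eps,\eta$ range over $\{0,1\}$.

\begin{definition}
A {\em model} is a topological space $(X,\ct)$ together with a subset $I(A)$ of
$X$ for each atom $A$. For $x\in U\in\ct$, satisfaction is defined by the usual
Boolean clauses and
$$\begin{array}{lll}
x,U\models A & \hbox{iff} & x\in I(A),\\
x,U\models\K\phi & \hbox{iff} & y,U\models\phi\hbox{ for all }y\in U,\\
x,U\models\Box\phi & \hbox{iff} & x,V\models\phi\hbox{ for all }V\in\ct
   \hbox{ with }x\in V\subseteq U.
\end{array}$$
A {\em model of} $\phi$ is one in which $x,U\models\phi$ for some pair $x,U$.
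If there is one, $\phi$ is {\em satisfiable}.
\end{definition}

When the truth of a formula does not depend on the point, we say that it holds
{\em in} $U$.

\begin{definition}
The {\em depth} of a formula is the greatest number of nested occurrences of
$\Box$ in it. Its {\em size} is the number of its distinct subformulae.
\end{definition}

Nothing depends on measuring size rather than written length. Size is at most
length, our examples have length linear in their size when the depth is fixed,
and our reductions produce formulae of polynomial length.

\begin{example}
We have $x,U\models\dam\K A$ iff $x$ lies in the interior $I(A)^\circ$. Further,
$x,U\models\dam(\K A\land\Lk B)$ iff $x\in I(A)^\circ$ and $U$ meets
$I(A)^\circ\cap I(B)$, since the best candidate for the smaller open is
$U\cap I(A)^\circ$. Thus all we need to know about $U$ is whether it meets a
certain set.
\end{example}

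We use the following result of (Georgatos~\cite{G}).

\begin{theorem}\label{thm:fmp}
Every satisfiable formula has a finite model.
\end{theorem}

Truth at $x,U$ depends only on the subspace $U$, so we may always take $U=X$ in
this theorem. In a finite space let $\up x$ be the least open containing $x$,
and write $x\le y$ (``$y$ is above $x$'') if $y\in\up x$. This is a preorder
whose upward closed sets are the opens, and every finite preorder arises in
this way. We write $x<y$ if $x\le y$ and $y\not\le x$.

\section{Questions and Splittings}

We recall two notions from (Georgatos~\cite{G}).

\begin{definition}
A {\em splitting} of $\ct$ is a finite family $\cf$ of opens which contains $X$
and is closed under intersection. We write $V\sim_\cf W$ if the opens $V$ and
$W$ are included in the same members of $\cf$. The splitting is {\em stable
for} $\phi$ if, whenever $V\sim_\cf W$ and $x\in V\cap W$, we have
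$x,V\models\phi$ iff $x,W\models\phi$.
\end{definition}

The classes of $\sim_\cf$ are the {\em remainders} of \cite{G}. Each contains
exactly one member of $\cf$.

A {\em term} is an expression built from atoms, $\top$ and $\bot$ by Boolean
operations and interior. Its {\em rank} is the nesting depth of interior in it.
In a given model we identify a term with the set it denotes.

\begin{definition}
A {\em questionnaire} of length $a$ assigns a term $q(w)$ to every binary
string $w$ of length less than $a$. The {\em answer} of an open $U$ is the
string $\sigma=\sigma_0\ldots\sigma_{a-1}$ such that $\sigma_j=1$ iff $U$ meets
$q(\sigma|j)$, where $\sigma|j=\sigma_0\ldots\sigma_{j-1}$.
\end{definition}

For any $\sigma\in\{0,1\}^a$, call $q(\sigma|j)$ a {\em positive} term of
$\sigma$ if $\sigma_j=1$, and a {\em negative} term if $\sigma_j=0$. Let
$\Top(\sigma)$ be the interior of the complement of the union of the negative
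terms. By induction on $j$,
\begin{equation}\label{eq:answer}
\begin{array}{c}
\hbox{$U$ has answer $\sigma$ iff $U\subseteq\Top(\sigma)$}\\
\hbox{and $U$ meets every positive term of $\sigma$.}
\end{array}
\end{equation}

Fix a formula $\phi$ of size $n$, and put
$$a_0=n,\qquad a_{k+1}=a_k2^{a_k}+n.$$
Since $4a(2^a+1)\le2^{4a}$ for $a\ge1$, we have $4a_k\le\exp_k(4n)$. The next
proposition is a quantitative version of the normal forms of \cite{GT,DMP,BOV}.
Because a question may depend on earlier answers, each $\K$ costs only one
question.

\begin{proposition}\label{prop:normal}
For every $k$ there are a questionnaire $q_k$ of length $a_k$ and terms
$\psi^\sigma$, one for each $\sigma\in\{0,1\}^{a_k}$ and each subformula $\psi$
of $\phi$ of depth at most $k$, with the following property. In every model, if
$U$ has answer $\sigma$ and $x\in U$, then
$$x,U\models\psi\quad\Longleftrightarrow\quad x\in\psi^\sigma.$$
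All these terms have rank at most $k$ and use only atoms of $\phi$. Given
$\sigma$, the terms $q_k(\sigma|j)$ and $\psi^\sigma$ can be computed, with
common subterms shared, in time polynomial in $a_k$.
\end{proposition}

\begin{proof}
By induction on $k$. The questionnaire has two parts, the first of which is
empty if $k=0$. For $k>0$ the first part asks, in a fixed order, about all the
terms
$$\Top(\rho)\cap q_{k-1}(\rho|j)\qquad(\rho\in\{0,1\}^{a_{k-1}},\ j<a_{k-1}).$$
The answers determine the set $R$ of those $\rho$ for which $U\cap\Top(\rho)$
meets every positive term of $\rho$.

The second part asks one question for each subformula $\psi$ of $\phi$, taking
subformulae before the formulae which contain them. The question is $\bot$
unless stated otherwise. If $\psi$ has depth at most $k$, we define
$\psi^\sigma$ from the answers received so far.
\begin{itemize}
\item If $\psi$ is an atom or a constant then $\psi^\sigma=\psi$. Negation and
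conjunction become complement and intersection.

\item If $\psi=\K\chi$, ask about the complement of $\chi^\sigma$. Let
$\psi^\sigma$ be $\bot$ if the answer is $1$, and $\top$ otherwise.

\item If $\psi=\Box\chi$ then $\chi$ has depth at most $k-1$. Put
$$\psi^\sigma=X-\bigcup_{\rho\in R}(\Top(\rho)-\chi^\rho).$$
\end{itemize}
Only the last case needs an argument. Suppose that $x\in V\subseteq U$ and
$x,V\not\models\chi$, and let $\rho$ be the answer of $V$ to $q_{k-1}$. By
(\ref{eq:answer}), $V\subseteq U\cap\Top(\rho)$ and $\rho\in R$, and by the
induction hypothesis $x\notin\chi^\rho$. So $x\notin\psi^\sigma$. Conversely,
let $\rho\in R$ and $x\in U\cap\Top(\rho)-\chi^\rho$. By (\ref{eq:answer}) the
open $V=U\cap\Top(\rho)$ has answer $\rho$, so $x,V\not\models\chi$.

The rank increases only in forming $\Top(\rho)$. One string at stage $k$
requires $O(a_k)$ new subterms, so all strings at stage $k$ require
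$O(a_{k+1})$. Hence all stages below $k$, together with one string at stage
$k$, require $O(a_k)$ subterms. This gives the time bound.
\end{proof}

\begin{theorem}[Partition Theorem with bounds]\label{thm:partition}
Let $\phi$ have size $n$ and depth at most $d$. Every model has a splitting
$\cf$ with at most $\exp_{d+2}(4n)$ members which is stable for all subformulae
$\psi$ of $\phi$. The members $U$ of $\cf$, and the sets
$\{x\in U\mid x,U\models\psi\}$, are denoted by terms.
\end{theorem}

\begin{proof}
There are fewer than $2^{a_d}$ opens of the form $(X-q_d(w))^\circ$. Let $\cf$
consist of all their intersections, including $X$. Then
$|\cf|\le\exp_2(a_d)\le\exp_{d+2}(4n)$. If $V\sim_\cf W$ then $V$ and $W$ meet
the same terms $q_d(w)$, so they have the same answer. Now apply
Proposition~\ref{prop:normal}.
\end{proof}

None of these $d+2$ exponentials can be removed. From now on, given $m\ge2$, we
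write $N_k=\exp_k(m)$. A number $v<N_{k+1}$ has binary digits $v[j]$, $j<N_k$,
where $v[0]$ is the least significant.

\begin{theorem}\label{thm:partlow}
For $m\ge2$ and $d\ge0$ there are a formula $\theta$ of depth $d$ and size
$O(m+d)$, and a finite model, in which every splitting stable for $\theta$ has
at least $\exp_{d+2}(m)$ members.
\end{theorem}

\begin{proof}
The points are the tuples $(c,k,v,\eps)$ with $c\in\{0,1\}$, $k\le d+1$ and
$v<N_k$. The order is generated by
$$(c,k+1,v,\eps)<(c,k,j,v[j])\qquad(j<N_k).$$
At $(c,k,v,\eps)$ exactly the following atoms hold: $\alpha_k$ if $c=0$;
$\beta_k$ if $c=1$; $b$ if $\eps=1$; $h_v$ if $k=0$; and, if $k=1$, those $g_r$
with $v[r]=1$. Define
\begin{align*}
\Sub_1&=\bigwedge_{r<m,\,\eps}
  \bigl(\Lk(\beta_0\land h_r\land b^\eps)\to g_r^\eps\bigr),\\
\Sub_{k+1}&=\Box\bigwedge_\eps\bigl(\Lk(\beta_k\land b^\eps)\land
  \Lk(\alpha_k\land\Sub_k)\to\Lk(\alpha_k\land b^\eps\land\Sub_k)\bigr).
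\end{align*}
We claim that, for $k\ge1$ and $y=(0,k,v,\eta)\in V$, we have
$y,V\models\Sub_k$ iff every point $(1,k-1,j,\eps)$ of $V$ has $\eps=v[j]$.

This is clear for $k=1$. Assume it for $k$, and let $y=(0,k+1,v,\eta)$. Suppose
first that $y,V\models\Sub_{k+1}$ and $z=(1,k,j,\eps)\in V$. In the open
$\up y\cup\up z$, the $\beta_{k-1}$-points are exactly the digits of $j$. Hence
the only point satisfying $\alpha_k\land\Sub_k$ there is $(0,k,j,v[j])$, and so
$v[j]=\eps$.

Conversely, suppose that the condition on $V$ holds, and let
$y\in W\subseteq V$. Let $W$ contain $(1,k,j,\eps)$ and a point
$(0,k,j',\eps')$ which satisfies $\Sub_k$ in $W$. Since $W$ contains all the
points above $(1,k,j,\eps)$, the induction hypothesis gives $j'=j$. The point
$(0,k,j,v[j])$ of $\up y$ then satisfies $\Sub_k$ in $W$ as well, and
$v[j]=\eps$. This proves the claim.

Let $\theta=\Lk(\alpha_{d+1}\land\Sub_{d+1})$. For $v<N_{d+1}$ and a set $S$ of
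such numbers put
$$P_v=\bigcup_{j<N_d}\up(1,d,j,v[j]),\qquad
  U_S=\bigcup_{v'\in S}\up(0,d+1,v',0).$$
By the claim, $\theta$ holds in $U_S\cup P_v$ iff $v\in S$. If
$U_S\sim_\cf U_{S'}$ then $U_S\cup P_v\sim_\cf U_{S'}\cup P_v$ for every $v$. So
if $\cf$ is stable for $\theta$ then $S=S'$, and $\sim_\cf$ has at least
$2^{N_{d+1}}$ classes.
\end{proof}

\section{Counting Models}

In the last proof we were free to choose the model. We now force a similar
model by a formula. The plan is that of the nested counters of
(Stockmeyer~\cite{St}): the digits of a number on layer $k+1$ are addressed by
numbers on layer $k$. The difficulty is to spend only one $\Box$ on each layer.
We compare two numbers by shrinking the open set to the union of their
neighborhoods and checking that no address carries conflicting digits. Each
point stores both $v$ and $v+1$, so the same test recognises successors.

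Fix $m\ge2$ and $d\ge1$. Take atoms $u_1,\ldots,u_{m-1}$, put $u_0=\top$,
$u_m=\bot$, and let $e_r=u_r\land\neg u_{r+1}$. The formula
$${\sf One}_m=\K\bigwedge_{r<m}(u_{r+1}\to u_r)$$
makes exactly one of $e_0,\ldots,e_{m-1}$ true at each point. We also use atoms
$\ell_0,\ldots,\ell_d$ (layer), $o$ (zero), $s$ (spare), and $p_i$ (parity) and
$b_{i\eps}$ (digit) for $i=1,2$. Put $X_k=I(\ell_k)$. Arithmetic on layer $k$
is modulo $N_k$. For $k\ge1$ and $v<N_k$, let $\langle v\rangle_\eps$ be the one
of $v,v+1$ whose parity is $\eps$.

\begin{definition}
A finite model is {\em $0$-regular} if ${\sf One}_m$ holds in $X$ and $o$
agrees with $e_0$ on $X_0$. The {\em address} of a point of $X_0$ is the $r$
for which it satisfies $e_r$. The model is {\em $(k+1)$-regular} if it is
$k$-regular and every $y\in X_{k+1}$ has {\em coordinates}
$v_1(y),v_2(y)<N_{k+1}$ such that
\begin{itemize}
\item[(a)] every $j<N_k$ is the address of a point of $X_k\cap\up y$,
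\item[(b)] a point of $X_k\cap\up y$ with address $j$ satisfies $b_{i\eps}$ iff
$\langle v_i(y)\rangle_\eps[j]=1$,
\item[(c)] $y$ satisfies $p_i$ iff $v_i(y)$ is odd, and $o$ iff $v_1(y)=0$.
\end{itemize}
These conditions determine the coordinates. The {\em address} of $y$, as a point
of $X_{k+1}$, is $v_1(y)$.
\end{definition}

For propositional formulae $\beta,f,g$ define
\begin{align*}
\Eq_0[\beta]&=\bigvee_{r<m}\bigl(e_r\land\Lk(\ell_0\land e_r\land\beta)\bigr),\\
\Nx_0[\beta]&=\bigvee_{r<m}\bigl(e_r\land
   \Lk(\ell_0\land e_{(r+1)\bmod m}\land\beta)\bigr),\\
\Fn_k[f]&=\K(\ell_k\land f\to\neg\Eq_k[\neg f]),\\
\Eq_{k+1}[\beta]&=\dam\Bigl(\Fn_k[b_{11}]\land\bigvee_\eps
   \bigl(p_1^\eps\land\Lk(\ell_{k+1}\land p_1^\eps\land\beta)\bigr)\Bigr),\\
\Nx_{k+1}[\beta]&=\bigvee_\eps\Bigl(p_1^\eps\land\dam\bigl(\Fn_k[b_{1,1-\eps}]
   \land\Lk(\ell_{k+1}\land p_1^{1-\eps}\land\beta)\bigr)\Bigr),\\
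\Inc_k[f,g]&=\K\bigwedge_\eps\bigl(\ell_k\land(f\land\neg g)^\eps\to
   \neg\Nx_k[\neg o\land(f\leftrightarrow g)^\eps]\bigr).
\end{align*}
Each formula with index $k$ has depth $k$. Since $\Eq_{k+1}$ contains only one
copy of an $\Eq_k$, its length is $O(m+k)$ when the arguments have bounded
length, and the same is then true of the others.

\begin{lemma}\label{lem:compare}
In a $k$-regular model let $y\in X_k\cap V$ have address $v$. Then
$y,V\models\Eq_k[\beta]$ iff some point of $X_k\cap V$ with address $v$
satisfies $\beta$. The same holds for $\Nx_k[\beta]$ with $v+1$ in place of the
second $v$.
\end{lemma}

\begin{proof}
The case $k=0$ is immediate. Assume the lemma for $k$, and let the model be
$(k+1)$-regular. Then $\Fn_k[f]$ holds in $W$ iff points of $X_k\cap W$ with the
same address agree on $f$. Let $y,y'\in X_{k+1}$. By (a) and (b), if
$\Fn_k[b_{i\eps}]$ holds in some open containing $y$ and $y'$, then
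$\langle v_i(y)\rangle_\eps=\langle v_i(y')\rangle_\eps$. If these numbers are
equal, it holds in $\up y\cup\up y'$. Thus, for a set $B$ of digit atoms, a
propositional $\gamma$ and $y\in X_{k+1}\cap V$,
\begin{equation}\label{eq:compare}
\begin{array}{c}
y,V\models\dam\bigl(\bigwedge_{b\in B}\Fn_k[b]\land
  \Lk(\ell_{k+1}\land\gamma)\bigr)\quad
  \hbox{iff some $y'\in X_{k+1}\cap V$}\\[2pt]
\hbox{satisfies $\gamma$ and has }
\langle v_i(y')\rangle_\eps=\langle v_i(y)\rangle_\eps
\hbox{ for all }b_{i\eps}\in B.
\end{array}
\end{equation}
Now $v'=v$ iff $v'$ and $v$ have the same parity and
$\langle v'\rangle_1=\langle v\rangle_1$. If $v$ has parity $\eps$, then
$v'=v+1$ iff $v'$ has parity $1-\eps$ and
$\langle v'\rangle_{1-\eps}=\langle v\rangle_{1-\eps}$. In $\Eq_{k+1}$ the
disjunction and the conjunct $p_1^\eps$ may be moved outside $\dam$. Both
assertions therefore follow from (\ref{eq:compare}).
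\end{proof}

Let ${\sf Count}_{m,d}$ be the conjunction of ${\sf One}_m$,
$\K(\ell_0\to(o\leftrightarrow e_0))$ and, for all $k<d$, $i$ and $\eps$,
\begin{align}
&\Lk(\ell_k\land s)\land
 \K\bigl(\ell_k\land s\to\Nx_k[s]\land\dam\K(\ell_k\to s)\bigr),\tag{C1}\\
&\K\bigl(\ell_{k+1}\to\Box\K(\ell_k\land s\to\Eq_k[\neg s])\bigr),\tag{C2}\\
&\K(\ell_{k+1}\to\dam\Fn_k[b_{i\eps}]),\tag{C3}\\
&\K(\ell_k\land o\to\neg b_{i0}\land b_{i1}),\tag{C4}\\
&\K(\ell_{k+1}\land p_i^\eps\to\dam\Inc_k[b_{i\eps},b_{i,1-\eps}]),\tag{C5}\\
&\K\bigl(\ell_{k+1}\to\bigl(o\leftrightarrow
  (\neg p_1\land\dam\K\neg(\ell_k\land b_{10}))\bigr)\bigr).\tag{C6}
\end{align}
It has depth $d$ and length $O(d(m+d))$. Its size is $O(m+d)$, since each layer
after the first contributes a bounded number of new subformulae.

\begin{lemma}\label{lem:regular}
A finite model in which ${\sf Count}_{m,d}$ holds in $X$ is $d$-regular.
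\end{lemma}

\begin{proof}
It is $0$-regular. Assume that it is $k$-regular with $k<d$, so that
Lemma~\ref{lem:compare} applies to layer $k$, and let $y\in X_{k+1}$.

By (C1), each $j<N_k$ is the address of some $z\in X_k$ such that all points of
$X_k\cap\up z$ satisfy $s$. By (C2), the open $\up y\cup\up z$ contains a point
of $X_k$ with address $j$ which does not satisfy $s$. This point lies in
$\up y$, which proves (a).

By (C3), on $X_k\cap\up y$ the truth of $b_{i\eps}$ depends only on the address.
So it gives the digits of a number $w_{i\eps}<N_{k+1}$, and by (C4) this number
has parity $\eps$. Let $\eps$ be the truth value of $p_i$ at $y$, and write
$v=w_{i\eps}$ and $v'=w_{i,1-\eps}$. By (C4) and (C5),
\begin{equation}\label{eq:inc}
v[0]\ne v'[0],\qquad
v[j+1]\ne v'[j+1]\ \hbox{ iff }\ v[j]=1\hbox{ and }v'[j]=0,
\end{equation}
for all $j<N_k-1$. These conditions say exactly that $v'=v+1$ modulo $N_{k+1}$.
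So (b) holds with $v_i(y)=v$. Finally, (c) follows from the choice of $\eps$
and (C6).
\end{proof}

The {\em counting model} $\cc_{m,d}$ has as points the tuples
$(k,v_1,v_2,\lambda)$, where $k\le d$, $v_1,v_2<N_k$ and
$\lambda\subseteq\{s,b_{10},b_{11},b_{20},b_{21}\}$, subject to
$\lambda-\{s\}=\{b_{11},b_{21}\}$ when $v_1=0$. Such a point satisfies $\ell_k$
and the atoms in $\lambda$. It satisfies $p_i$ iff $v_i$ is odd, $o$ iff
$v_1=0$, and $u_r$ iff $k=0$ and $r\le v_1$. The order is generated by
$$(k+1,v_1,v_2,\lambda)<
 \bigl(k,j,0,\{b_{i\eps}\mid\langle v_i\rangle_\eps[j]=1\}\bigr)
 \qquad(j<N_k).$$
This model is $d$-regular, and by Lemma~\ref{lem:compare} it satisfies
${\sf Count}_{m,d}$. Indeed, (C1) holds because every address has a spare point
and distinct points of a layer are incomparable. (C2) holds because the points
strictly above a point are not spare. (C4) holds by definition. For (C3), (C5)
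and (C6) consider the least neighborhood of the point.

A {\em domino system} consists of a finite set $D$ of tiles and two relations
$H_1,H_2\subseteq D\times D$. A {\em tiling} of the torus $\Z_N\times\Z_N$
assigns tiles to its elements so that the tiles at $z$ and at the successor of
$z$ in coordinate $i$ are related by $H_i$.

\begin{proposition}\label{prop:tiling}
Given a domino system, a tile $t_0$, and $m\ge2$, $d\ge1$ in unary, we can
construct in polynomial time a formula ${\sf Tile}$ of depth $d$ which is
satisfiable iff $\Z_{N_d}\times\Z_{N_d}$ has a tiling that uses $t_0$. Every
model of ${\sf Tile}$ has at least $N_d$ points. For a fixed domino system its
size is $O(m+d)$.
\end{proposition}

\begin{proof}
For $\{i,j\}=\{1,2\}$ let ${\sf Step}_i[\beta]$ be the disjunction, over $\eps$
and $\eta$, of
$$p_i^\eps\land p_j^\eta\land\dam\bigl(\Fn_{d-1}[b_{i,1-\eps}]\land
 \Fn_{d-1}[b_{j\eta}]\land
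 \Lk(\ell_d\land p_i^{1-\eps}\land p_j^\eta\land\beta)\bigr).$$
By (\ref{eq:compare}), at a point $y$ of $X_d$ in a $d$-regular model this says
that $\beta$ holds at some $y'\in X_d$ in the current open with
$v_i(y')=v_i(y)+1$ and $v_j(y')=v_j(y)$. Regard the tiles as atoms, and let
${\sf Tile}$ be the conjunction of ${\sf Count}_{m,d}$, $\Lk(\ell_d\land t_0)$
and, for $i=1,2$,
$$\K\Bigl(\ell_d\to\bigl(\bigvee_{t\in D}t\bigr)\land{\sf Step}_i[\top]\land
 \bigwedge_{(t,t')\notin H_i}(t\to\neg{\sf Step}_i[t'])\Bigr).$$
Given a tiling that uses $t_0$, label each point of layer $d$ in $\cc_{m,d}$
with the tile at its coordinates. This gives a model of ${\sf Tile}$.

Conversely, let ${\sf Tile}$ hold in the whole space of a finite model; by
Theorem~\ref{thm:fmp} this is the only case to consider. The model is
$d$-regular by Lemma~\ref{lem:regular}. The conjuncts ${\sf Step}_i[\top]$ show
that every pair of coordinates occurs in $X_d$, so there are at least $N_d$
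points. For each pair choose a point with these coordinates and a tile true at
it, making sure that $t_0$ is chosen once. The last conjunct shows that this is
a tiling.
\end{proof}

At depth one we can do better by using long chains instead of layers. We follow
the strategy trees of (Ladner~\cite{La}). Values are copied between a point and
the current open, as with the shared variables of (Hertling and
Krommes~\cite{HK}).

\begin{definition}
Fix an alphabet $\{0,1\}^c$. A {\em move} consists of an index $j<2^m$ and a
letter, and is written with $r=m+c$ bits. A {\em game} is given by $m\ge2$ and a
propositional formula $C$ in $2r$ variables. Moves $M_0,\ldots,M_{2^m-1}$ are
made in turn, where $M_j$ has index $j$. The first player chooses the letter for
even $j$, and the second for odd $j$. The first player wins if $C(M_i,M_j)$ is
false for all $i\le j$.
\end{definition}

\begin{proposition}\label{prop:game}
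From a game we can construct in polynomial time a formula of depth one and
length $O(m+|C|)$, where $|C|$ is the length of $C$, which is satisfiable iff
the first player has a winning strategy. For a suitable $C$ of length $O(m)$ the
formula is satisfiable, and all its models have at least $\exp_2(m-2)$ points.
\end{proposition}

\begin{proof}
Use ${\sf One}_{r+1}$ and $e_0,\ldots,e_r$. Call the points satisfying $e_0$
{\em positions}. A position carries a move in atoms $\bar g=(g_1,\ldots,g_r)$,
and an open carries the move $\bar\mu=(\Lk e_1,\ldots,\Lk e_r)$. Let
${\sf Copy}=\bigwedge_{h=1}^r(g_h\leftrightarrow\Lk e_h)$.

Let ${\sf Next}$ say the following about the index $j$ of $\bar\mu$. If
$j<2^m-1$, the current open contains a position with index $j+1$; and if $j$ is
even, it contains one for every letter. By (\ref{eq:inc}) this can be written
with depth zero and length $O(m)$. Our formula is the conjunction of
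\begin{gather*}
{\sf One}_{r+1}\land\bigwedge_{h=0}^r\bigl(\Lk e_h\land\K(e_h\to\dam\K e_h)\bigr)
 \land\Lk(e_0\land\hbox{``$\bar g$ has index $0$''}),\\
\K\bigl(e_0\to\dam({\sf Copy}\land\K(e_0\to\neg C(\bar\mu,\bar g)))\bigr),\\
\K\bigl(e_0\to\Box({\sf Copy}\to{\sf Next})\bigr).
\end{gather*}
Consider a finite model in which the first line holds in $X$. Each $e_h$ defines
a nonempty open set. For a position $x$ carrying the move $M$, let $V_x$ be the
union of $\up x$ and of those sets $e_h$, $h\ge1$, for which $x$ satisfies
$g_h$. Then $V_x$ carries $M$, and its positions are exactly the points of
$\up x$. Every neighborhood of $x$ contains $\up x$. Hence the last two lines
are equivalent to the following conditions on every such $x$:
\begin{itemize}
\item[(i)] $C(M,M')$ is false for every move $M'$ carried in $\up x$;
\item[(ii)] the positions that ${\sf Next}$ requires after $M$ exist in $\up x$.
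\end{itemize}
Given such a model, the first player maintains positions
$x_0\le x_1\le\cdots$ carrying the moves played. This is possible by (ii) and
wins by (i). Conversely, take the tree of nonempty partial plays of a winning
strategy, each carrying its last move. Add one isolated point, incomparable
with all others, for each of $e_1,\ldots,e_r$. This is a model.

For the last assertion take $c=1$. Let $C$ say that the first index $i$ is odd
and less than $2^{m-1}$, that the second is $i-1+2^{m-1}$, and that the letters
differ. The first player wins by copying. In a finite model the second player
has $\exp_2(m-2)$ ways to play the first half against the strategy above.
Suppose that two of them, differing at move $i$, end at the same position. Above
it lies a position with index $i-1+2^{m-1}$, whose letter must by (i) equal both
letters played at move $i$. This is impossible, so these positions are distinct.
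\end{proof}

\section{Finite Satisfiability}

Filtration through the terms of Proposition~\ref{prop:normal} would give models
with $\exp_{d+1}(O(n))$ points. For $d\ge2$ we save an exponential. We select
maximal points, as in (Fine~\cite{Fi}), and observe that although there are many
types, few of them can occur along one chain.

Fix $\phi$ of size $n$. In a finite model let $\tau_0(x)$ be the set of atoms of
$\phi$ true at $x$, and put
$$\tau_{k+1}(x)=\bigl(\tau_0(x),\{\tau_k(y)\mid y\ge x\}\bigr).$$
We call $\tau_k(x)$ the {\em $k$-type} of $x$. By induction on $k$, it
determines whether $x$ belongs to a term of rank at most $k$ in these atoms.
There are at most $T_k$ such types, where $T_0=2^n$ and $T_{k+1}=2^{n+T_k}$. As
$T_k\ge n+1$, we have $2T_{k+1}\le2^{2T_k}$, and so $2T_k\le\exp_{k+1}(2n)$.

\begin{theorem}\label{thm:small}
Let $d\ge2$. Every satisfiable formula of size $n$ and depth at most $d$ has a
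model with at most $\exp_d(16n)$ points.
\end{theorem}

\begin{proof}
Let $x,X\models\phi$ in a finite model, and let $\sigma$ be the answer of $X$ to
$q_d$. In this proof ``type'' means $(d-1)$-type. Call a point $z$
{\em maximal} if no $z'>z$ has the type of $z$. For each point $y$ and each type
$\tau$ occurring in $\up y$, choose a maximal point $w(y,\tau)\in\up y$ of type
$\tau$. Make the choice depend only on $\up y$ and $\tau$.

Let $Y_0$ consist of $x$ and one point from each positive term of $\sigma$, so
that $|Y_0|\le a_d+1$. Let $Y$ be the closure of $Y_0$ under the partial maps
$w(\cdot,\tau)$, regarded as a subspace.

A term $t$ of rank at most $d$ denotes in $Y$ the intersection of $Y$ with the
set it denotes in $X$. This follows by induction on $t$. In the case of an
interior, the argument has rank at most $d-1$, and the same types occur above a
point $y\in Y$ in $Y$ as in $X$. Therefore $Y$ meets all positive terms of
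$\sigma$ and no negative one. So $Y$ has answer $\sigma$, and $x,Y\models\phi$
in the subspace by Proposition~\ref{prop:normal}.

It remains to count $Y$. Put $T=T_{d-2}$. Along a chain of points, the second
components of the types are nested nonempty sets of $(d-2)$-types. They take at
most $T$ values, so at most $2^nT\le T^2$ types occur on the chain.

Reach a given point of $Y$ by a shortest sequence $y_0,\ldots,y_l$ with
$y_0\in Y_0$ and each $y_{i+1}$ of the form $w(y_i,\tau)$. If
$\up y_i=\up y_{i+1}$ for some $i<l-1$, then $y_{i+1}$ could be omitted. Hence
$y_1<\cdots<y_{l-1}$. These points are maximal, so their types are distinct, and
$l\le T^2+1$. It follows that
$$|Y|\le(a_d+1)\,T_{d-1}^{\,T^2+2}.$$
Let $E=\exp_{d-1}(4n)$. Then $\log_2(a_d+1)\le E$ and
$\log_2T_{d-1}\le2T\le E$. Therefore
$\log_2|Y|\le E+E^3\le E^4\le\exp_{d-1}(16n)$, where the last step uses
$d\ge2$.
\end{proof}

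In particular $\exp_2(16n)$ points suffice at depth one. These bounds are
optimal up to the constant multiplying $n$.

\begin{theorem}\label{thm:large}
For $m\ge2$ and $d\ge2$ there is a satisfiable formula of depth $d$ and size
$O(m+d)$ with no model of fewer than $\exp_d(m)$ points. There is also one of
depth one and size $O(m)$ with no model of fewer than $\exp_2(m)$ points.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:tiling} to a single tile which matches itself, and
Proposition~\ref{prop:game} with $m+2$ in place of $m$.
\end{proof}

\section{Complexity}

The class $d$-NEXPTIME consists of the problems solvable in nondeterministic
time $\exp_d(p(n))$ for a polynomial $p$. The class TOWER(poly) of
(L\"uck~\cite{Lu}) consists of those solvable in deterministic time
$\exp_{p(n)}(1)$. Completeness refers to polynomial-time many-one reductions.
Formulae of depth zero are those of {\bf S5}, for which satisfiability is
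NP-complete (Ladner~\cite{La}).

\begin{theorem}\label{thm:complexity}
Satisfiability in topological spaces is
\begin{itemize}
\item[(a)] EXPSPACE-complete for formulae of depth at most one,
\item[(b)] $d$-NEXPTIME-complete for formulae of depth at most $d$, for each
$d\ge2$,
\item[(c)] TOWER(poly)-complete for arbitrary formulae.
\end{itemize}
\end{theorem}

\begin{proof}
{\em Upper bounds in (b) and (c).} Guess a preorder with at most $\exp_d(16n)$
points, an interpretation of the atoms and a string $\sigma\in\{0,1\}^{a_d}$.
Compute and evaluate the terms of Proposition~\ref{prop:normal} for $\sigma$.
Accept if the whole space has answer $\sigma$ and $\phi^\sigma$ is nonempty.
This is correct by Theorem~\ref{thm:small}, and the time is polynomial in
$\exp_d(16n)$. For (c) take $d=n+1$ and try all guesses.

{\em Upper bound in (a).} Run through all $\sigma\in\{0,1\}^{a_1}$. Consider
pairs $(v,S)$, where $S$ is a set of $0$-types and $v\in S$. Whether a point
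with this $1$-type belongs to one of our terms of rank at most one can be
computed from $(v,S)$ in exponential time. Call the pair {\em allowed} if it
belongs to no negative term of $\sigma$. Call it {\em realisable} if it occurs
in a finite model all of whose $1$-types are allowed. Taking disjoint unions, we
see that $\phi$ is satisfiable iff, for some $\sigma$, the term $\phi^\sigma$
and each positive term of $\sigma$ contain a realisable pair.

An allowed pair $(v,S)$ is realisable iff, for every $u\in S$, either $(u,S)$ is
allowed or $(u,S')$ is realisable for some $S'\subsetneq S$. For necessity, look
at a point of $0$-type $u$ above the given point. For sufficiency, take a
cluster of mutually equivalent points, one for each $u\in S$ with $(u,S)$
allowed. For every other $u\in S$, take a point $y$ realising a suitable
$(u,S')$, and place a separate copy of $\up y$ above the cluster. The $0$-types
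occurring above a point of the cluster are then exactly those in $S$, so all
$1$-types of the new model are allowed. This recursion has depth at most $2^n$
and needs exponential space at each level.

{\em Lower bound in (a).} EXPSPACE equals alternating exponential time (Chandra
et al.~\cite{CKS}). Take a one-tape alternating machine which, on the given
input, uses fewer than $2^p$ steps and cells, with $p$ polynomial in the input
length. We may assume that it has two transitions at each step, is existential
at even times and universal at odd times, and repeats its halting
configurations.

Index the moves of a game by triples $(t,j,\eps)$, $t,j<2^p$, in lexicographic
order. At $(t,j,0)$ the first player states the contents of cells $j-1,j,j+1$ at
time $t$, including head and state, and a bit selecting the transition at time
$t$. For even $t$, the first bit of the second player's letter at $(t,2^p-1,1)$
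prescribes the transition at time $t+1$. His other letters are ignored. The
first player must respect this prescription, the input and the ends of the tape.
Her statements for the same time must agree on overlaps and on the transition
bit. Cell $j$ at time $t+1$ must follow from her statement at $(t,j,0)$, and no
rejecting state may appear. Each violation involves at most two moves, so the
violations are described by a formula $C$ of polynomial length. She has a
winning strategy iff the machine accepts. Now apply
Proposition~\ref{prop:game}.

{\em Lower bounds in (b) and (c).} We use Theorem 6.1.2 of (B\"orger et
al.~\cite{BGG}). For a nondeterministic one-tape machine, in a normal form
attainable with polynomial overhead, it gives a domino system and a linear-time
map from inputs to words $w=w_0\ldots w_{n-1}$ of tiles with the following
property. If the input is accepted within time and space $N-2$, then
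$\Z_N\times\Z_N$ has a tiling whose first row begins with $w$. If the input is
not accepted, it has no such tiling.

To replace $w$ by one tile, pass to the tiles $(t,j)$, $j\le n$, where $t=w_j$
if $j<n$. Keep the old constraints on $t$, and for $j<n$ require the next tile
in the row to have second component $j+1$. For $N>n$, after a translation of the
torus, a tiling that uses $(w_0,0)$ exists iff a tiling beginning with $w$ does.
Now apply Proposition~\ref{prop:tiling}, with $N_d$ exceeding the time and space
bounds by at least two. For (b), $d$ is fixed and $m$ is polynomial in the input
length. For (c), $m=2$ and $d$ is polynomial.
\end{proof}

By padding, (c) implies completeness for the class Tower of (Schmitz~\cite{Sc})
under elementary reductions (see \cite{Lu}). We finish by showing that neither a
small vocabulary nor a familiar space makes the problem easier. The first proof
codes atoms by attached points, in the manner of (Halpern~\cite{Ha}).

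\begin{proposition}\label{prop:oneatom}
Theorem~\ref{thm:complexity}(c) holds for formulae with a single atom $A$.
\end{proposition}

\begin{proof}
Take $\cc_{m,d}$ labelled by a tiling. Give distinct numbers $j(B,k)\ge2$ to the
pairs consisting of an atom $B$ of ${\sf Tile}$ and a layer $k$, using an
initial segment with largest member $J$. Add a chain $c_{2J+1}<\cdots<c_0$, a
point $f$, and points $g_0,\ldots,g_J$ with $g_j<f$ and $g_j<c_{2j+1}$. Put every
old point below $g_0$ and $g_1$, put each point of layer $k$ that satisfies $B$
below $g_{j(B,k)}$, and close under transitivity. Let $A$ hold exactly at $f$
and at the $c_j$ with $j$ odd.

Write $\cls$ for closure, so that $\cls S$ is the set of points below a point of
$S$. Define terms
\begin{gather*}
\delta_0=X-A,\qquad\delta_{2j+1}=A\cap\cls\delta_{2j},\qquad
\delta_{2j+2}=(\cls\delta_{2j+1})-A,\\
z_j=\cls\bigl((\cls(A^\circ)\cap\cls\delta_{2j+1})-\cls\delta_{2j+3}\bigr).
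\end{gather*}
Then $A^\circ=\{f\}$ and $\delta_{2j+1}=\{c_{2i+1}\mid i\ge j\}$. So the argument
of the outer closure in $z_j$ consists of $g_j$ and the old points for which $j$
is the largest index of a $g$-point above them. Hence $z_j=\cls\{g_j\}$. The old
points form the set $\rho=z_0\cap z_1$. Layer $k$ is
$\lambda_k=(\rho\cap z_{j(\ell_k,k)})-z_{j(\ell_{k+1},k+1)}$, with no subtraction
for $k=d$. As distinct points of a layer are incomparable, $B$ holds exactly on
$t_B=\bigcup_k(\lambda_k\cap z_{j(B,k)})$. These terms have polynomial length
and do not depend on the tiling.

Read terms as formulae, with $\dam\K$ for interior. Obtain $\psi^*$ from $\psi$
by replacing each atom $B$ with $t_B$ and each $\K\chi$ with
$\K(\rho\to\chi^*)$. In any model, induction on $\psi$ shows that, for
$x\in U\cap\rho$, we have $x,U\models\psi^*$ iff $x,U\cap\rho\models\psi$ in the
subspace $\rho$, with $B$ interpreted by $t_B$. So if $\rho\land{\sf Tile}^*$ is
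satisfiable, so is ${\sf Tile}$. The model just constructed gives the converse.
\end{proof}

\begin{corollary}
Theorem~\ref{thm:complexity} and Proposition~\ref{prop:oneatom} hold for
satisfiability in any fixed nonempty metric space $Z$ without isolated points,
and in particular in the real line.
\end{corollary}

\begin{proof}
It suffices to satisfy every satisfiable $\phi$ in $Z$. Let $x,X\models\phi$ in a
finite model, and add a new least point, so that $X$ is open in the larger
space. By the McKinsey--Tarski theorem, every finite preorder with a least point
is the image of $Z$ under a continuous open map $h$ (see Bezhanishvili et
al.~\cite{BBLM}). Interpret the atoms in $Z$ by their inverse images. Since
$h^{-1}$ commutes with Boolean operations and interior, $h^{-1}(X)$ and $X$ have
the same answers. By Proposition~\ref{prop:normal}, $z,h^{-1}(X)\models\phi$
whenever $h(z)=x$.
\end{proof}

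\end{document}
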